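# Plateau's problem for intrinsic graphs in the Heisenberg group, via separating planes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Monti and Vianello solved Plateau's problem for intrinsic graphs over lens-shaped convex domains in the first Heisenberg group, under a smallness condition. We give a short, self-contained proof under a weaker condition. It rests on one observation: the horizontal plane at a point of a ruling separates the earlier rulings from the later ones. The resulting inequality shows at once that the ruled surface is both a left and a right intrinsic graph of a Lipschitz function.

## 1. Statement and background

### Notation

On $\mathbb H^1=\mathbb R^3$ let
$$X=\partial_x+2y\partial_t,\qquad Y=\partial_y-2x\partial_t,\qquad H_p=\operatorname{span}\{X(p),Y(p)\}.$$
A line is *horizontal* if it is everywhere tangent to $H$. "Lipschitz" always refers to the Euclidean distance.

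The perimeter $P_H(E;\Omega)$ is the supremum of $\int_E\operatorname{div}V$ over the fields $V=v_1X+v_2Y$ with $v_i\in C^1_c(\Omega)$ and $v_1^2+v_2^2\le1$. Here $\operatorname{div}V=Xv_1+Yv_2$ is the Euclidean divergence. By mollification, compactly supported Lipschitz $v_i$ give the same supremum.

We treat left ($\varepsilon=+1$) and right ($\varepsilon=-1$) graphs together. Put
$$X_\varepsilon=\partial_x+2\varepsilon y\partial_t,\qquad \pi_\varepsilon(x,y,t)=(y,\,t-2\varepsilon xy).$$
The fibres of $\pi_\varepsilon$ are the integral lines of $X_\varepsilon$. For $A\subset\mathbb R^2$, the left or right *graph* of $w:A\to\mathbb R$ is the subset $\{x=w\circ\pi_\varepsilon\}$ of the cylinder $\pi_\varepsilon^{-1}(A)$. Its *epigraph* is the subset $\{x>w\circ\pi_\varepsilon\}$. For Lipschitz $w$ set
$$\mathcal Bw=w_y-4ww_t,\qquad \mathcal A_A(w)=\int_A\sqrt{1+(\mathcal Bw)^2}\,dy\,dt .$$

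Let $I=(0,T)$. Let $\gamma_1,\gamma_2$ be Lipschitz on $\bar I$, vanish at $0$ and $T$, and satisfy $\gamma_1<0<\gamma_2$ on $I$. Put
$$D=\{(y,t):t\in I,\ \gamma_1(t)<y<\gamma_2(t)\}.$$
Let $\varphi\in C(\partial D)$ be such that the functions $\varphi_i(s)=\varphi(\gamma_i(s),s)$ are Lipschitz. The left graph $S_\varphi$ of $\varphi$ consists of two arcs with common endpoints,
$$p_i(s)=\big(\varphi_i(s),\ \gamma_i(s),\ s+2\gamma_i(s)\varphi_i(s)\big),\qquad s\in\bar I,\quad i=1,2.$$
Write $G=\max_i\|\gamma_i\|_\infty$, $g=\max_i\operatorname{Lip}\gamma_i$, $M=\max_i\|\varphi_i\|_\infty$ and $m=\max_i\operatorname{Lip}\varphi_i$. Finally, set
$$\kappa=4(gM+Gm),\qquad \zeta=4(G+g)(M+m),\qquad\text{so that }\kappa\le\zeta .$$

**Theorem.** *Let $Q=(0,1)\times I$.*

**(a)** *If $\kappa<1$, there is an increasing bi-Lipschitz bijection $\lambda$ of $\bar I$ such that the Lipschitz map*
$$\rho(h,s)=(1-h)\,p_1(s)+h\,p_2(\lambda(s)),\qquad (h,s)\in\bar Q,$$
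*satisfies $\rho(\partial Q)=S_\varphi$ and $\partial_h\rho\in H_\rho$. The surface $R=\rho(Q)$ is a disjoint union of horizontal segments.*

**(b)** *If $\kappa<1$ and $D$ is convex, then $R$ is the left graph over $D$ of a function $u\in\operatorname{Lip}(\bar D)$ with $u=\varphi$ on $\partial D$. The function $\mathcal Bu$ is bounded, and it is Lipschitz on $D\cap\{e<t<T-e\}$ for every $e>0$. If $\gamma_i,\varphi_i\in C^k(I)$ with $k\ge1$, then $u\in C^k(D)$.*

**(c)** *If $\kappa<1/2$ and $D$ is convex, then $D^r=\pi_-(R)$ is open and $R$ is the right graph of a function $u^r\in\operatorname{Lip}(D^r)$. Let $E_+\subset\Omega_+=\pi_+^{-1}(D)$ be the left epigraph of $u$, and let $E_-\subset\Omega_-=\pi_-^{-1}(D^r)$ be the right epigraph of $u^r$. Then*
$$\mathcal A_D(u)=P_H(E_+;\Omega_+)=P_H(E_-;\Omega_-)\le P_H(F;\Omega_-)$$
*for every measurable $F$ with $E_-\triangle F\Subset\Omega_-$.*

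### What was known

The theorem is due to Monti and Vianello [MV, Theorem 1.1, Proposition 1.2, Theorem 1.3], under the hypotheses in the table. I know of no other proof.

| Part | [MV] | This paper |
|---|---|---|
| (a) | $\zeta<1$ | $\kappa<1$ |
| (b) | $\zeta<(\sqrt{129}-11)/4\approx0.089$ | $\kappa<1$ |
| (c) | $\zeta<(\sqrt{721}-25)/48\approx0.039$ | $\kappa<1/2$ |

The surface and the calibration in Section 2 are those of [MV]. The calibration method comes from Barone Adesi, Serra Cassano and Vittone [BSV]. Pauls [P] had earlier studied how to span a curve by horizontal chords. Young [Y] proved minimality of certain symmetric ruled strips by controlling how horizontal lines meet them, which is close in spirit to our separation argument. No result of these papers is used below.

### What is new

Most of the proof in [MV] is devoted to the two graph properties, treated one after the other. It uses convexity estimates to keep the left projection inside $D$, and derivative estimates for injectivity. The Lipschitz bounds require smoothing the data, estimating Jacobians, and proving convergence of inverse maps.

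Here all of this is replaced by the Lemma in Step 2, which involves no differentiation or approximation, and by its immediate consequences. This gives the better constants above. It also makes $u^r$ globally Lipschitz, where [MV] obtains a local bound.

One clause of [MV, Theorem 1.1] needs care. It asserts that $u\in C^{1,1}_H(D)$, meaning that $\mathcal Bu$ is Lipschitz. This must be read locally, as in (b): Section 3 shows that it can fail at the tips of $D$, however small $\zeta$ is, and determines exactly when it holds globally.

Section 4, which is not needed for the Theorem, shows that $u$ also minimizes $\mathcal A_D$ among all Lipschitz functions with boundary value $\varphi$.

## 2. Proof of the Theorem

Besides calculus, we use Rademacher's theorem and the Gauss–Green formula [EG], in the following form. Suppose that $E$ has locally Lipschitz boundary in an open set $\Omega\subset\mathbb R^3$. Suppose that this boundary is parametrized by an injective, locally Lipschitz map $\Psi(y,s)$ on a planar open set $U$, with $\Psi_y\times\Psi_s$ pointing into $E$ almost everywhere. Then
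$$-\int_E\operatorname{div}V=\int_U(V\circ\Psi)\cdot(\Psi_y\times\Psi_s)\,dy\,ds$$
for every Lipschitz field $V$ with compact support in $\Omega$.

### Step 1. The rulings

For $o=(x,y,t)$ and $q=(\xi,\eta,\tau)$ put
$$\Theta(o,q)=\tau-t+2(x\eta-y\xi).$$
Then $q-o\in H_o$ if and only if $\Theta(o,q)=0$. The function $\Theta$ is antisymmetric and **affine in each variable**. So if it vanishes on a pair of distinct points, it vanishes on all pairs of points of the line through them, and that line is horizontal.

On the boundary arcs,
$$\Theta(o,p_i(r))=r-(t-2xy)+2\big(\gamma_i(r)-y\big)\big(\varphi_i(r)+x\big).\tag{1}$$
The last term has Lipschitz constant at most $2g(M+|x|)+2m(G+|y|)$ in $r$. Define
$$K_+=\{|x|\le M,\ |y|\le G\},\qquad K_-=\{|x|\le 3M,\ |y|\le G\},$$
and put $\kappa_+=\kappa$, $\kappa_-=2\kappa$. We obtain:
$$\text{if }o\in K_\varepsilon,\text{ all difference quotients of }r\mapsto\Theta(o,p_i(r))\text{ lie in }[1-\kappa_\varepsilon,\,1+\kappa_\varepsilon].\tag{2}$$
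Note that the convex set $K_+$ contains both arcs.

Assume $\kappa<1$. By (2), the functions $\Theta(p_1(s),p_1(\cdot))$ and $\Theta(p_1(s),p_2(\cdot))$ are continuous and strictly increasing. They agree at $0$ and at $T$, and the first vanishes at $s$. Hence the second has a unique zero $\lambda(s)\in\bar I$. Clearly $\lambda(0)=0$ and $\lambda(T)=T$.

For $s<r$ let $A=\Theta(p_1(s),p_2(\lambda(r)))$. Applying (2) first with $o=p_2(\lambda(r))$ and then with $o=p_1(s)$ gives
$$\frac{A}{r-s}\in[1-\kappa,1+\kappa],\qquad \frac{A}{\lambda(r)-\lambda(s)}\in[1-\kappa,1+\kappa].$$
So the difference quotients of $\lambda$ lie in $[\theta,1/\theta]$, where $\theta=\frac{1-\kappa}{1+\kappa}$.

The *rulings* $\ell_s=[p_1(s),p_2(\lambda(s))]$ are horizontal, and $\ell_0$, $\ell_T$ are single points. Thus $\rho(\partial Q)=S_\varphi$. This proves (a), except for disjointness, which follows from the Lemma below.

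For $s\in I$, parametrize the horizontal line containing $\ell_s$ by its $y$-coordinate:
$$\Psi(y,s)=(a+by,\ y,\ c-2ay),\qquad \Psi_y=bX+Y.$$
The coefficients are the locally Lipschitz functions of $s\in I$ given by
$$b=\frac{\varphi_2\circ\lambda-\varphi_1}{\gamma_2\circ\lambda-\gamma_1},\qquad a=\varphi_1-b\gamma_1,\qquad c=s+2\gamma_1(\varphi_1+a).$$
Since $\Psi(0,s)\in\ell_s\subset K_+$, we have $|a|\le M$. Moreover $R=\Psi(U)$, where
$$U=\{(y,s):s\in I,\ \gamma_1(s)<y<\gamma_2(\lambda(s))\}.$$
Finally, $\pi_\varepsilon\Psi(y,s)=(y,L_\varepsilon(y,s))$, with
$$L_+=c-4ay-2by^2,\qquad L_-=c+2by^2 .$$

### Step 2. Separation

**Lemma.** *Assume $\kappa_\varepsilon<1$ and put $\delta=(1-\kappa_\varepsilon)\theta>0$. If $s\le r$ belong to $I$, $p=(x,y,t)\in\ell_s$ and $q=(\xi,\eta,\tau)\in\ell_r$, then*
$$\delta\,(r-s)\le L_\varepsilon(\eta,r)-L_\varepsilon(y,s)+8M|\eta-y|.\tag{3}$$

The idea is that the horizontal plane at $\Psi(\varepsilon y,s)$ contains both $\ell_s$ and the fibre of $\pi_\varepsilon$ through $p$. Both endpoints of a later ruling lie above this plane, so the whole ruling does.

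*Proof.* Let $o=\Psi(\varepsilon y,s)$. Its first coordinate $x_o$ equals $x$ if $\varepsilon=1$, and $2a(s)-x$ if $\varepsilon=-1$. Hence $o\in K_\varepsilon$.

The affine function $\Theta(o,\cdot)$ vanishes on $\ell_s$. By (2), it is therefore at least $\delta(r-s)$ at both endpoints of $\ell_r$, and hence at $q$. Thus
$$\begin{aligned}
\delta(r-s)&\le\Theta(o,q)-\Theta(o,p)\\
&=\tau-t+2x_o(\eta-y)-2\varepsilon y(\xi-x)\\
&=(\tau-2\varepsilon\xi\eta)-(t-2\varepsilon xy)+2(x_o+\varepsilon\xi)(\eta-y).
\end{aligned}$$
Since $|x_o+\varepsilon\xi|\le4M$, this gives (3). ∎

### Step 3. The two graphs

From now on $D$ is convex. Then $b$ is bounded. Indeed, its numerator is Lipschitz and vanishes at $0$ and $T$, while its denominator is at least
$$-\gamma_1(s)\ge\tfrac2T\,|\gamma_1(T/2)|\,\min(s,T-s).$$

**Lipschitz bounds.** Assume $\kappa_\varepsilon<1$, take $p,q$ as in the Lemma, and put $d=|\pi_\varepsilon q-\pi_\varepsilon p|$. By (3), $|r-s|\le(1+8M)\,d/\delta$.

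Write $q=\rho(h,r)$ and let $(\xi',\eta',\tau')=\rho(h,s)$. This point lies on $\ell_s$, so $\xi'-x=b(s)(\eta'-y)$. It is also within $\operatorname{Lip}(\rho)|r-s|$ of $q$. Hence
$$|\xi-x|\le|\xi-\xi'|+\|b\|_\infty\big(|\eta'-\eta|+|\eta-y|\big)\le Cd,$$
with $C$ independent of $p$ and $q$.

So the label $s$ and the coordinate $x$ of a point of $R$ are Lipschitz functions of its projection. That is, there are Lipschitz functions $\sigma_\varepsilon,u_\varepsilon$ on $\pi_\varepsilon(R)$ such that, on $U$,
$$\sigma_\varepsilon\big(y,L_\varepsilon(y,s)\big)=s,\qquad u_\varepsilon\big(y,L_\varepsilon(y,s)\big)=a(s)+b(s)y.\tag{4}$$
Thus $R$ is the left graph of $u=u_+$ if $\kappa<1$, and the right graph of $u^r=u_-$ if $\kappa<1/2$.

By (3) with $\eta=y$, the difference quotients of $L_\varepsilon$ in $s$ are at least $\delta$ on $U$. Since $L_\varepsilon$ is continuous and $U$ is open, the intermediate value theorem shows that $\pi_\varepsilon(R)$ is open.

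**The domain of $u$ is $D$.** Fix $y\le0$. The slices of $U$ and $D$ at $y$ both equal $\{s\in I:\gamma_1(s)<y\}$, which is empty or an interval $(s_0,s_1)$.

As $s\to s_j$ within this interval, $\Psi(y,s)\to p_1(s_j)$. For $y<0$ this holds because $\gamma_1(s_j)=y$, and for $y=0$ because $\ell_s$ shrinks to a point. Hence $L_+(y,s)\to s_j$, and the increasing continuous function $L_+(y,\cdot)$ maps the slice of $U$ onto the slice of $D$.

For $y>0$, use $p_2\circ\lambda$ in place of $p_1$. The slice $(s_0,s_1)$ of $U$ is then mapped onto $(\lambda(s_0),\lambda(s_1))$, which is the slice of $D$. So $\pi_+(R)=D$.

**Boundary values.** Extend $u$ continuously to $\bar D$. The function $u\circ\pi_+\circ\rho$ equals the first coordinate of $\rho$ on $Q$, hence on $\bar Q$. For $h=0,1$ this says that $u=\varphi$ on $\partial D$.

**Regularity.** We have $\partial_yL_+=-4(a+by)$. Differentiating the second identity of (4) in $y$ therefore gives
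$$\mathcal Bu=b\circ\sigma_+\tag{5}$$
wherever $u$ is differentiable, hence almost everywhere. We identify $\mathcal Bu$ with this bounded continuous function.

As $s\to0$ or $T$, the set $\pi_+(\ell_s)$ shrinks to a tip of $D$. So $\sigma_+$ maps $D\cap\{e<t<T-e\}$ into a compact subinterval of $I$, on which $b$ is Lipschitz. Thus $\mathcal Bu$ is Lipschitz on that set.

Suppose the data are $C^k$. The equations $\Theta(p_1(s),p_2(\lambda))=0$ and $L_+(y,\sigma_+)=t$ are nondegenerate in $\lambda$ and $\sigma_+$, by (2) and (3). The implicit function theorem shows first that $\lambda$, and hence $a,b,c$, are $C^k$, and then that $\sigma_+$ is $C^k$. So $u=a(\sigma_+)+b(\sigma_+)y$ is $C^k$. This proves (b).

### Step 4. Minimality

Assume $\kappa<1/2$, and let $\varepsilon$ be either sign. The diffeomorphism $(x,y,t)\mapsto(x,\pi_\varepsilon(x,y,t))$ takes $E_\varepsilon$ to an ordinary Lipschitz epigraph and $X_\varepsilon$ to $\partial_x$. So $E_\varepsilon$ has locally Lipschitz boundary $R$ in $\Omega_\varepsilon$, and $X_\varepsilon$ points into $E_\varepsilon$.

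Almost everywhere on $U$,
$$X_\varepsilon\cdot(\Psi_y\times\Psi_s)=(c'-2a'y)-2\varepsilon y(a'+b'y)=\partial_sL_\varepsilon>0 .$$
Hence $\Psi_y\times\Psi_s$ points into $E_\varepsilon$. Recall that $X=X_+$ and $Y=\Psi_y-bX$ on $R$. The Gauss–Green formula, the substitution $t=L_+(y,s)$ and (5) give
$$-\int_{E_\varepsilon}\operatorname{div}(v_1X+v_2Y)=\int_U(v_1-bv_2)\,\partial_sL_+\,dy\,ds=\int_D(v_1-v_2\,\mathcal Bu)\,dy\,dt.\tag{6}$$
Here $v_1,v_2$ are Lipschitz with compact support in $\Omega_\varepsilon$. In the last two integrals they are evaluated at the corresponding point of $R$.

By (6) and the Cauchy–Schwarz inequality, $P_H(E_\varepsilon;\Omega_\varepsilon)\le\mathcal A_D(u)$. For the converse, define a locally Lipschitz unit horizontal field on $\Omega_\varepsilon$ by
$$\omega=\frac{X-\beta Y}{\sqrt{1+\beta^2}},\qquad \beta=b\circ\sigma_\varepsilon\circ\pi_\varepsilon .$$
Choose $\chi_j\in C_c^\infty(\Omega_\varepsilon)$ with $0\le\chi_j\le1$, equal to $1$ on any given compact subset for all large $j$. Since $\beta=b(s)$ on $R\cap\ell_s$, (6) gives
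$$-\int_{E_\varepsilon}\operatorname{div}(\chi_j\omega)\longrightarrow\mathcal A_D(u).\tag{7}$$
So $P_H(E_\varepsilon;\Omega_\varepsilon)=\mathcal A_D(u)$ for both signs.

Now take $\varepsilon=-1$. Because $L_-$ does not involve $a$, the lines
$$y\mapsto\big(\alpha+b(s)y,\ y,\ c(s)-2\alpha y\big),\qquad\alpha\in\mathbb R,$$
all have the same right projection $y\mapsto(y,L_-(y,s))$. Their portions with $(y,s)\in U$ therefore fill $\Omega_-$. Along each portion, $\beta$ is the constant $b(s)$ and the velocity is $\beta X+Y$. Hence, wherever $\beta$ is differentiable,
$$\operatorname{div}\omega=-\frac{\beta\,X\beta+Y\beta}{(1+\beta^2)^{3/2}}=0.\tag{8}$$

If $E_-\triangle F\Subset\Omega_-$, then $\operatorname{div}(\chi_j\omega)=0$ almost everywhere on $E_-\triangle F$ for large $j$. By (7),
$$P_H(F;\Omega_-)\ge-\int_F\operatorname{div}(\chi_j\omega)=-\int_{E_-}\operatorname{div}(\chi_j\omega)\longrightarrow\mathcal A_D(u).$$
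This proves (c) and completes the proof of the Theorem. ∎

## 3. Behaviour at the tips

We have $\mathcal Bu=b\circ\sigma_+$ and $b(s)=\mathcal Bu\big(\pi_+\rho(\tfrac12,s)\big)$, where $\sigma_+$ and $\pi_+\circ\rho$ are Lipschitz. So $\mathcal Bu$ is Lipschitz on all of $D$ **if and only if** $b$ is Lipschitz on $I$.

This can fail. Take $T=1$, a small $\mu>0$, and
$$\gamma_2(s)=-\gamma_1(s)=s(1-s),\qquad \varphi_2(s)=-\varphi_1(s)=\mu\,s(1-s)\sin(\log s),$$
with $\varphi_i(0)=0$. The domain is convex, the data are Lipschitz, and $\zeta=O(\mu)$.

By (1), $\Theta(p_1(s),p_2(s))=0$. Hence $\lambda(s)=s$ and $b(s)=\mu\sin(\log s)$. Therefore $\mathcal Bu$ has no limit at the tip $(0,0)$.

No other choice of ruled surface avoids this. By (2), the $\ell_s$ are the only nondegenerate horizontal segments with both ends on $S_\varphi$. So any left graph over $D$ ruled by such segments is contained in $R$, and therefore equals $R$.

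## 4. A by-product: all Lipschitz competitors

In [MV, Theorem 4.4], $u$ is compared with those continuous $v$ with boundary value $\varphi$ for which $\mathcal Bv\in L^\infty_{\rm loc}$ and $t\mapsto t+4yv(y,t)$ is increasing. For Lipschitz $v$, the monotonicity condition can be dropped. We calibrate with the horizontal lines issuing from one boundary arc, in the manner of a classical field of extremals.

**Proposition.** *If $\kappa<1$ and $D$ is convex, then $\mathcal A_D(u)\le\mathcal A_D(v)$ for every $v\in\operatorname{Lip}(\bar D)$ with $v=\varphi$ on $\partial D$.*

*Proof.* If $M=0$, then $u=0$ and the claim is clear. Let $M>0$. Truncating $v$ at $\pm M$ does not increase $|\mathcal Bv|$, so we may assume $|v|\le M$.

Give the point $o=(x,y,t+2xy)$ the coordinates $(x,y,t)$. In these coordinates $X=\partial_x$ and $Y=\partial_y-4x\partial_t$. For $o\in Z=[-M,M]\times D$, the equation $\Theta(o,p_1(r))=0$ reads
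$$r-t=2\big(y-\gamma_1(r)\big)\big(\varphi_1(r)+x\big).$$
Since $|y|\le g\min(t,T-t)$ and $4gM<1$, the left side is smaller than the right at $r=0$ and larger at $r=T$. By (2), there is a unique solution $r=r(o)$, and it is Lipschitz in $o$.

The equation gives $|\gamma_1(r)-\gamma_1(t)|\le\kappa\,|y-\gamma_1(r)|$. So $y>\gamma_1(t)$ forces $y>\gamma_1(r)$, and
$$\beta(o)=\frac{x-\varphi_1(r)}{y-\gamma_1(r)}$$
is locally Lipschitz on $Z$. It equals $\mathcal Bu$ on $R$. Within $Z$, it is constant along the horizontal line through $o$ and $p_1(r)$, whose direction is $\beta X+Y$. As in (8), the field
$$\omega_1X+\omega_2Y=\frac{X-\beta Y}{\sqrt{1+\beta^2}}$$
satisfies $Y\omega_2=-\partial_x\omega_1$ almost everywhere.

Consider the locally Lipschitz planar field $W(y,t)=\int_{u(y,t)}^{v(y,t)}(1,-4x)\,\omega_2\,dx$ on $D$. By the Leibniz rule, almost everywhere,
$$\begin{aligned}
\operatorname{div}W&=(\omega_1-\omega_2\mathcal Bu)\big|_{x=u}-(\omega_1-\omega_2\mathcal Bv)\big|_{x=v}\\
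&\ge\sqrt{1+(\mathcal Bu)^2}-\sqrt{1+(\mathcal Bv)^2}.
\end{aligned}$$
Integrate this over homothetic copies of $D$ that exhaust $D$ from inside. Their perimeters are bounded, and $|W|\le(1+4M)|u-v|$ tends to $0$ uniformly at $\partial D$. So the boundary terms tend to $0$, and the claim follows. ∎
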